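# Complete Equational Theories for Milner and Hoare Synchronisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennessy and Milner axiomatised strong bisimilarity on closed, recursion-free CCS terms. For terms with variables, complete axiomatisations have been available only for fragments that omit either communication, or restriction and relabelling.

We give an equational axiomatisation that is complete for open terms of the whole recursion-free calculus. It consists of finitely many schemata indexed by wirings, with left merge, communication merge and relational renaming as auxiliary operators. We also prove that an equation is valid exactly when one of de Simone's symbolic bisimulations witnesses it, and that validity is PSPACE-complete.

The method extends beyond handshakes. We obtain the same characterisation, the same upper bound and a complete axiomatisation for all synchronisation vectors that leave $\tau$ alone. These include Hoare's parallel composition and hiding.

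## 1 Introduction

The laws of a process calculus are equations with variables. Hennessy and Milner [14] found axioms that derive every valid equation between *closed* terms of finite CCS. Deriving every valid equation between *open* terms is harder, because the expansion law cannot remove a parallel composition of variables.

Moller [20] solved this problem for interleaving. Aceto, Fokkink, Ingólfsdóttir and Luttik [3] added communication. Aceto, Ingólfsdóttir, Luttik and van Tilburg [4] added restriction and relabelling in the absence of communication. The combination, which is how CCS builds systems, remained open: restriction does not distribute over a parallel composition that communicates. Aceto, Cimini and Ingólfsdóttir [2] record that no complete axiomatisation is known, and recent work on open terms [1] still omits restriction and relabelling. We know of no earlier decision procedure either.

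A second line of work, going back to Milner's flowgraphs [19], treats the connections between processes as syntax. Bonchi, Piedeleu, Sobociński and Zanasi [8] give string diagrams a bialgebraic semantics. They show that its rules respect the equations of props and of Frobenius structures, and that two such structures yield the synchronisation mechanisms of Hoare and of Milner. These soundness results invite the converse question: what are *all* the laws of the two mechanisms?

We answer it for their classical, asynchronous form, modulo strong bisimilarity and without recursion.

- The axioms of §2.2 derive every valid equation of CCS, with communication, restriction and relabelling (Theorem 12).
- Validity coincides with de Simone's bisimilarity under formal hypotheses, over every alphabet (Theorem 5). It is PSPACE-complete (Theorem 7).
- Multiway synchronisation and hiding also have a complete equational axiomatisation (Theorem 14).

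There are two ideas. First, no context can stop an active component from performing $\tau$. We build one process whose states can be *counted* through internal moves alone, and substituting it for the variables tests all instances at once. Second, the wires that join a variable to the rest of a term can be bent into outputs of that rest. This removes the variable and leaves a smaller term over a larger alphabet, so completeness follows by induction.

*Structure of the paper.* §2 presents the calculus and its axioms, and §3 the general setting. In §4 we characterise and decide validity. Completeness is established for Milner synchronisation in §5 and for arbitrary synchronisation in §6. We discuss related work in §7. The longer proofs are in the appendices.

## 2 Motivating Example

A *sort* is a finite set of visible actions, and $A_\tau=A\cup\{\tau\}$. We identify sorts with initial segments of $\mathbb N$, so disjoint union $A+B$ is strictly associative with the empty sort as unit. Relations between sorts form a prop, and we call them *wirings*.

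We write $R;S$ for composition, $R^\circ$ for converse, $R\oplus S$ for direct sum, $1$ for identities and $\sigma$ for symmetries. The copairing is $R\triangledown S\colon A+B\to C$ and the pairing is $R\vartriangle S\colon A\to B+C$. We set $R(\tau)=\{\tau\}$. Letters $a,b$ denote visible actions, while $\alpha,\beta$ may be $\tau$.

The language $\mathcal M$ is

$$t,u::=x\ \big|\ 0\ \big|\ \alpha.t\ \big|\ t+u\ \big|\ t[R]\ \big|\ t\parallel_\gamma u\ \big|\ t\mathbin{\lfloor}_\gamma u\ \big|\ t\mid_\gamma u .$$

Every variable has a sort, and there is a $0$ at every sort. Prefix and sum preserve sorts and have their usual rules.

If $t:A$ and $R\colon A\to B$, then $t[R]:B$. A step $t\xrightarrow{\alpha}t'$ gives $t[R]\xrightarrow{\beta}t'[R]$ for each $\beta\in R(\alpha)$.

If $t:A$, $u:B$ and $\gamma\colon A\to B$, the last three terms have sort $A+B$. In $t\parallel_\gamma u$, either component may move alone, keeping its label. Moves $t\xrightarrow{a}t'$ and $u\xrightarrow{b}u'$ with $(a,b)\in\gamma$ may also combine into a *handshake*, labelled $\tau$. The *left merge* $\lfloor_\gamma$ must begin with a move of $t$ alone, and the *communication merge* $\mid_\gamma$ with a handshake [6]. Both continue as $\parallel_\gamma$.

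### 2.1 From CCS to Wirings

Fix finitely many names, and let $A$ be the sort of names and co-names. Restriction is renaming by a partial identity, and relabelling is renaming by a function. Milner's parallel composition is $t\parallel u=(t\parallel_\kappa u)[1\triangledown1]$, where $\kappa=\{(a,\bar a)\mid a\in A\}$. So recursion-free CCS is a sublanguage of $\mathcal M$. Remark 8 deals with infinitely many names.

**Example 1.** Let $x$ have sort $\{a,b\}$ and $y$ sort $\{e\}$. The following CCS equation is valid:

$$(x[c/a,c/b]\parallel\bar c.y)\backslash c\;=\;(x\parallel(\bar a.y+\bar b.y))\backslash\{a,b\}.$$

As a diagram, it slides the two-to-one wiring on $x$ along the connection to its partner. There the wiring arrives reversed, and splits the prefix in two. The intermediate stage is not a CCS term, since the converse of a function need not be a function. This is why $\mathcal M$ allows relations.

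### 2.2 Axioms

The system $\mathsf M$ says that $+$ is associative, commutative and idempotent with unit $0$. It also contains all well-sorted instances of the following, where $\diamond$ is either merge.

$$
\begin{array}{ll}
(\mathrm{R1})& x[1]=x\\
(\mathrm{R2})& x[R][S]=x[R;S]\\
(\mathrm{R3})& 0[R]=0,\qquad (x+y)[R]=x[R]+y[R]\\
(\mathrm{R4})& (\alpha.x)[R]=\sum_{\beta\in R(\alpha)}\beta.(x[R])\\[4pt]
(\mathrm N)& x[R]\diamond_\gamma y[S]=(x\diamond_{R;\gamma;S^\circ}y)[R\oplus S]\\
(\mathrm D)& 0\diamond_\gamma z=0,\qquad (x+y)\diamond_\gamma z=x\diamond_\gamma z+y\diamond_\gamma z\\
(\mathrm P)& x\parallel_\gamma y=x\mathbin{\lfloor}_\gamma y+(y\mathbin{\lfloor}_{\gamma^\circ}x)[\sigma]+x\mid_\gamma y\\[4pt]
(\mathrm{L1})& \alpha.x\mathbin{\lfloor}_\gamma y=\alpha.(x\parallel_\gamma y)\\
(\mathrm{L2})& (x\mathbin{\lfloor}_\gamma y)\mathbin{\lfloor}_{\delta\triangledown\theta}z=x\mathbin{\lfloor}_{\gamma\vartriangle\delta}(y\parallel_\theta z)\\
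(\mathrm{L3})& x\mathbin{\lfloor}_\emptyset0=x,\text{ with $0$ of the empty sort}\\[4pt]
(\mathrm{C1})& x\mid_\gamma y=(y\mid_{\gamma^\circ}x)[\sigma]\\
(\mathrm{C2})& \alpha.x\mid_\gamma\beta.y=\tau.(x\parallel_\gamma y)\text{ if }(\alpha,\beta)\in\gamma,\text{ and }0\text{ otherwise}\\
(\mathrm{C3})& x\mid_\gamma\beta.y=0\text{ if $\beta$ is not in the range of }\gamma\\
(\mathrm{C4})& x\mid_\emptyset y=0\\
(\mathrm{C5})& x\mid_{\gamma\vartriangle\delta}(y\mathbin{\lfloor}_\theta z)=(x\mid_\gamma y)\mathbin{\lfloor}_{\delta\triangledown\theta}z\\
(\mathrm{C6})& (x\mid_\gamma y)\mid_\delta z=0
\end{array}
$$

Most of the merge laws are those of [3], annotated with wirings. Axiom (N) is the sliding move of Example 1.

The axioms are sound. Consider (R1), (R2), and the versions of (N), (L2), (L3), (C1) with $\parallel$ in place of every merge. In each, the two sides keep their shape and allow the same moves of their variables, with the same labels. Given these laws, every axiom is checked by comparing first steps.

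## 3 Background: Networks and Symbolic Bisimulation

**Vectors and networks.** We describe synchronisation by vectors, following Arnold and Nivat [5]. A *vector* of type $(A_1,\dots,A_n)\to B$ is $v=(v_1\dots v_n/\beta)$, with entries $v_i\in(A_i)_\tau\cup\{\varepsilon\}$ and output $\beta\in B_\tau$. It *fires* position $i$ if $v_i\ne\varepsilon$, and it is *idle* if it fires no position.

We allow $\tau$ as an entry only in the *patience vectors*, which have one entry $\tau$, all other entries $\varepsilon$, and output $\tau$. A *network* is a set of vectors of one type that contains all the patience vectors. Its *loops* are the outputs of its idle vectors.

**Terms.** Let $V$ be a network, $E$ any set of vectors of the same type, and $F\subseteq B_\tau$. The general language is

$$t::=x\ \big|\ 0\ \big|\ t+t\ \big|\ V(\vec t\,)\ \big|\ (E;V)(\vec t\,)\ \big|\ F^*t .$$

Suppose that $t_i\xrightarrow{v_i}t_i'$ at each position fired by a vector $v$ with output $\beta$, and that $t_i'=t_i$ elsewhere. Then

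$$V(\vec t\,)\xrightarrow{\beta}V(\vec t\,')\ \text{ if }v\in V,\qquad\qquad (E;V)(\vec t\,)\xrightarrow{\beta}V(\vec t\,')\ \text{ if }v\in E.$$

The *iteration* $F^*t$ has all transitions of $t$, and a transition to itself for each label in $F$.

With $I=\{(\alpha/\alpha)\mid\alpha\in A_\tau\}$, the prefix $\alpha.t$ is $(\{(\varepsilon/\alpha)\};I)(t)$, up to the inert operator $I$. Renamings and $\parallel_\gamma$ are networks, and both merges have the form $(E;V)$. Hoare's parallel composition [15] is a network, with vectors $(a\,a/a)$ for shared actions. So is hiding, with vectors $(a/\tau)$.

The *control operators* are $+$, $(E;V)$ and $F^*$. The *size* $|t|$ counts the occurrences of variables and control operators. An occurrence is *static* if only networks lie above it.

A term is *proper* if it has no iterations and its networks have no loops. All terms of $\mathcal M$ are proper. A term is *tame* if it is built by $+$, and by $F^*$ with $\tau\notin F$, from the following:

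- variables and $0$;
- terms $V(\vec t\,)$ and $(E;V)(\vec t\,)$, where $\vec t$ is proper and $\tau$ is not a loop of $V$.

Proper terms are tame. Other tame terms are needed only in §6.

**Validity.** Write $\sim$ for strong bisimilarity. An equation is *valid*, written $t\approx u$, if $t\rho\sim u\rho$ for every assignment $\rho$ of states of labelled transition systems, of the right sorts, to the variables. Our rules are in de Simone's format [10], so $\sim$ is a congruence and equational logic preserves validity.

**Symbolic transitions.** A *hypothesis* is an expression $x\xrightarrow{\alpha}x'$, with source $x$ and target $x'$. Let $H$ be a set of hypotheses whose targets are distinct and fresh. We write $t\xrightarrow{H,\beta}t'$ if the rules derive $t\xrightarrow{\beta}t'$ using each member of $H$ exactly once. Each hypothesis *consumes* one occurrence of its source. The next two lemmas follow by induction on derivations.

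**Lemma 2.** *The transitions of $t\rho$ are exactly the transitions $t\rho\xrightarrow{\beta}t'\rho'$, where $t\xrightarrow{H,\beta}t'$ and $\rho'$ extends $\rho$ so as to satisfy $H$.*

**Lemma 3.** *Let $t$ be tame and $t\xrightarrow{H,\beta}t'$. Then $t'$ is tame, $|t'|\le|t|$, and:*

*(a) Each target occurs once in $t'$, statically. Every static occurrence that is not consumed remains a static occurrence of $t'$.*

*(b) A hypothesis labelled $\tau$ is the only member of $H$, and then $\beta=\tau$.*

*(c) Either $t'$ has fewer control operators than $t$, or $t'$ is $t$ with the consumed occurrences renamed. In the second case these occurrences are static, and there is at least one if $\beta=\tau$ or $t$ is proper.*

**Definition 4** ([10]). A *symbolic bisimulation* is a symmetric relation on terms of equal sort with the following property. If $t$ is related to $u$ and $t\xrightarrow{H,\beta}t'$, with targets fresh for both terms, then $u\xrightarrow{H,\beta}u'$ for some $u'$ related to $t'$. We write $\simeq$ for the largest one.

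The relation $\simeq$ is invariant under injective renaming of variables. By Lemma 2, it is contained in $\approx$.

## 4 Valid Equations as Symbolic Bisimulations

**Theorem 5.** *For tame terms $t,u$ of the same sort, the following are equivalent:*

1. *$t\rho\sim u\rho$ for every assignment $\rho$ of finite trees;*
2. *$t\approx u$;*
3. *$t\simeq u$.*

The proof is in Appendix A. It uses no fresh visible actions. Finite trees are the closed terms built from $0$, prefix and sum, so for CCS our validity is the usual bisimilarity of all closed instances.

**Example 6.** Both assumptions on $\tau$ matter. Suppose that an operator $f$ could block $\tau$, with $f(x)\xrightarrow{a}0$ whenever $x$ can perform $a$. Then $f(x)+a.0\approx a.0$, but the right side cannot match a hypothesis on $x$.

Next, let $V$ be unary, with only its patience vector and the loop $\tau$. Then $V(x)\approx V(0)$, since both perform $\tau$ forever and do nothing else. Again the terms are not symbolically bisimilar.

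**Theorem 7.** *Validity of equations between proper terms, with networks given as lists of vectors, is PSPACE-complete. The same holds for recursion-free CCS.*

The proof is in Appendix B. The lower bound already holds for closed terms, so variables add no complexity.

**Remark 8.** Suppose that CCS has infinitely many names, that restriction sets are finite, and that relabellings move finitely many names. Given $t$ and $u$, let $A$ consist of the actions on the names they mention and on one further name.

A symbolic transition with a hypothesis on an unmentioned name involves no other name: it is a solo move or a handshake between two variables. Moreover, unmentioned names are interchangeable. Hence $t\simeq u$ over $A$ implies $t\simeq u$ over every larger finite sort. A finite tree uses finitely many names, so the equation is valid if and only if it is valid over $A$. Theorems 7 and 12 therefore cover infinite alphabets too.

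## 5 Completeness for Milner Synchronisation

In this section all terms belong to $\mathcal M$, and provability refers to $\mathsf M$.

### 5.1 Head Normal Forms

A term is *basic*, with *continuation* $K$, if it has one of the forms

$$\text{(i) }\alpha.K\qquad\text{(ii) }(x\mathbin{\lfloor}_\gamma K)[R]\qquad\text{(iii) }(x\mid_\gamma a.K)[R]\qquad\text{(iv) }((x\mid_\delta y)\mathbin{\lfloor}_\gamma K)[R].$$

**Lemma 9.** *Every term $t$ is provably equal to a finite sum of basic terms whose continuations have size less than $|t|$.*

*Proof.* Let $s,s'$ be basic, with continuations $K,K'$. We first show that $s[R]$, $s\mathbin{\lfloor}_\gamma u$ and $s\mid_\gamma s'$ are provably sums of basic terms, with continuations of size $|K|$, $|K|+|u|$ and $|K|+|K'|$ respectively.

For $s[R]$, use (R4) or (R2). In the other two cases we may therefore discard the outer renamings of $s$ and $s'$, after pulling them out by (R1) and (N). We omit the wirings below. They cause no obstruction, as every relation out of a sum is a copairing and every relation into a sum is a pairing.

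For $s\mathbin{\lfloor}u$, use (L1) on form (i), and (L2) on forms (ii) and (iv). On form (iii), axioms (C5) and (L1) give

$$(x\mid a.K)\mathbin{\lfloor}u=x\mid(a.K\mathbin{\lfloor}u)=x\mid a.(K\parallel u).$$

For $s\mid s'$, axiom (C1) lets us exchange the arguments.

- If either has form (iii), the term is $0$ by (C6).
- If $s'$ has form (iv), then $s\mid s'=(s\mid(x\mid y))\mathbin{\lfloor}K'=0$ by (C5), (C1), (C6), (R3) and (D).
- If both have form (i), use (C2).
- Otherwise we may assume that $s'=y\mathbin{\lfloor}K'$ and that $s$ has form (i) or (ii). By (C5), $s\mid s'=(s\mid y)\mathbin{\lfloor}K'$. Now $s\mid y$ is a renaming of $y\mid\alpha.K$, or of $y\mid(x\mathbin{\lfloor}K)=(y\mid x)\mathbin{\lfloor}K$. So it has form (iii) or (iv), or is $0$ by (C3). Conclude by the case of the left merge.

The lemma now follows by structural induction. A variable has form (ii) with continuation $0$, by (L3) and (R1). Parallel composition is expanded by (P), and sums are distributed by (R3), (D) and (C1). ∎

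### 5.2 Bending Wires

Let $h:A$, $K:A+B$ and $R\colon A\to B$. Let $\iota\colon A\to A+B$ be the injection and $\pi\colon A+B\to B$ the projection. For $\diamond$ any of $\parallel$, $\lfloor$, $\mid$, define

$$h\diamond^RK\;:=\;(h\diamond_\iota K)[R\triangledown\pi].$$

Here $K$ talks to $h$ on $A$ and to the environment on $B$. Every connection can be brought into this shape. Given $K:D$, $\gamma\colon A\to D$ and $S\colon D\to B$, put $T=\gamma^\circ\vartriangle S$. Then $\iota;T^\circ=\gamma$ and $T;\pi=S$. So, for either merge, (R1), (N) and (R2) prove

$$(h\diamond_\gamma K)[R\triangledown S]=h\diamond^R(K[T]).\tag{1}$$

The same equation is valid for $\parallel$. It turns the wires between $h$ and $K$ into outputs of $K$, and it does not change the size of the continuation.

**Lemma 10.** *In Lemma 9, each summand can be taken to have one of the forms*

$$\text{(i) }\alpha.K\qquad\text{(ii) }x\mathbin{\lfloor}^RK\qquad\text{(iii) }x\mid^Ra.K\qquad\text{(iv) }(x\mid_\delta y)\mathbin{\lfloor}^RK,$$

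*where in (iii) the action $a$ lies in the sort of $x$, and in (iv) $\delta\ne\emptyset$.*

*Proof.* Apply (1). In form (iii), expand $(a.K)[T]$ by (R4), distribute the sum, and use (C3) to delete the prefixes that lie in $B$. Delete summands of form (iv) with $\delta=\emptyset$ by (C4). ∎

The next lemma cancels the variables on the left.

**Lemma 11.** *Let $x,y$ be distinct variables that occur in neither $K$ nor $K'$.*

*(a) If $x\parallel^RK\simeq x\parallel^{R'}K'$, then $R=R'$ and $K\simeq K'$.*

*(b) If $(x\parallel_\delta y)\parallel^RK\simeq(x\parallel_{\delta'}y)\parallel^{R'}K'$, then $\delta=\delta'$, $R=R'$ and $K\simeq K'$.*

*Proof.* Write $h$ for the left component, of sort $A$. Call a hypothesis *left* if its source is a variable of $h$. The symbolic transitions of $h\parallel^RK$ are of three kinds.

1. Only $h$ moves. The transition has a left hypothesis labelled $\tau$, or one visible left hypothesis and a visible label, or two left hypotheses.
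2. Only $K$ moves, with a label in $B_\tau$. There is no left hypothesis.
3. $K$ performs some $a\in A$ in a handshake with $h$. There is exactly one left hypothesis, it is labelled $a$, and the transition is labelled $\tau$.

These descriptions are mutually exclusive, so matching transitions are of the same kind. Transitions of the first kind determine $R$ and $\delta$.

Each transition of $K$ gives one of the second or third kind. From the latter we can read off the label and the hypotheses of the former. Its matching transition therefore comes from a transition of $K'$ with the same label and hypotheses. The resulting pair again satisfies the assumption of the lemma, with the variables of $h$ possibly renamed. So the pairs $(K,K')$ satisfying that assumption form a symbolic bisimulation. ∎

### 5.3 The Completeness Theorem

**Theorem 12.** *An equation between terms of $\mathcal M$ is valid if and only if it is derivable from $\mathsf M$. In particular, $\mathsf M$ derives every valid equation between open terms of recursion-free CCS.*

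*Proof.* Soundness was checked in §2.2. Let $t\approx u$, and argue by induction on $|t|+|u|$, for all sorts at once. By Lemma 10, $t$ and $u$ are provably equal to sums $S$ and $T$. By soundness and Theorem 5, $S\simeq T$.

It suffices to prove each summand $s$ of $S$ equal to some summand of $T$, since the converse is symmetric. We select one symbolic transition of $s$, as follows.

| Form of $s$ | Hypotheses | Label | Result |
|---|---|---|---|
| $\alpha.K$ | none | $\alpha$ | $K$ |
| $x\mathbin{\lfloor}^RK$ | $x\xrightarrow{\tau}x'$ | $\tau$ | $x'\parallel^RK$ |
| $x\mid^Ra.K$ | $x\xrightarrow{a}x'$ | $\tau$ | $x'\parallel^RK$ |
| $(x\mid_\delta y)\mathbin{\lfloor}^RK$ | $x\xrightarrow{a}x'$, $y\xrightarrow{b}y'$ for some $(a,b)\in\delta$ | $\tau$ | $(x'\parallel_\delta y')\parallel^RK$ |

Each pattern of hypotheses and label can arise from only one of the four forms. For the third row, note that a visible hypothesis in form (ii) gives a visible label. So the matching transition comes from a summand $s'$ of $T$ with the same form and the same variables. In forms (i) and (iii), it also has the same prefix.

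In form (iv), $s'$ may use the two hypotheses in the opposite order. If so, exchange its variables by (C1), (N), (R2) and (1). This preserves the size of its continuation. It changes the result of the transition by a valid equation, so the two results remain related by $\simeq$, by Theorem 5.

Let $K'$ be the continuation of $s'$. By Lemma 11, or directly in form (i), the summands have the same wirings and $K\simeq K'$. Since $|K|+|K'|<|t|+|u|$, the equation $K=K'$ is derivable. Hence so is $s=s'$. ∎

## 6 Completeness for Hoare Synchronisation

We now allow arbitrary networks. Any number of components may synchronise, and the result may be visible or hidden. The three kinds of transition in Lemma 11 can then no longer be told apart.

**Example 13.** Let $V$ consist of the patience vectors, $(a\,\varepsilon/b)$ and $(a\,c/b)$. Then $V(x,c.0)\approx V(x,0)$, because synchronising with the prefix looks the same as a solo move of $x$.

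When we remove $x$ by bending wires, its solo moves become loops of the remaining term. We therefore use loops and iteration as auxiliary operators, with a law that absorbs prefixes into loops.

### 6.1 Composing Networks

Suppose that the $i$th input sort of $V$ is the output sort of $W$. If $v_i$ is the output of $w$, let $v\circ_iw$ be $v$ with its $i$th entry replaced by the entries of $w$. If $v_i=\varepsilon$, let $v\circ_i\varepsilon$ be $v$ with that entry replaced by a row of $\varepsilon$'s.

The network $V\circ_iW$ consists of all these vectors, for $v\in V$ and $w\in W$. The terms $V(\dots,W(\vec y),\dots)$ and $(V\circ_iW)(\dots,\vec y,\dots)$ allow the same moves of their variables, with the same labels. If $W$ has no loops, then $V\circ_iW$ has the same loops as $V$.

### 6.2 Axioms

Write $(v;V)$ for $(\{v\};V)$, and $V^+$ for the non-idle vectors of $V$. The system $\mathsf H$ consists of the laws of $+$ and the following. A displayed argument stands in position $i$, and the other arguments are distinct variables.

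- **(H1)** $I(x)=x$.
- **(H2)** $V(\vec x)=F^*\big((V^+;V)(\vec x)\big)$, where $F$ is the set of loops of $V$.
- **(H3)** $(E;V)(\vec x)=\sum_{v\in E}(v;V)(\vec x)$.
- **(H4)** $(v;V)(\vec x)$ is unchanged when one permutation is applied to the positions of $v$, $V$ and $\vec x$.
- **(H5)** $(v;V)(\dots,W(\vec y),\dots)=(v\circ_i\varepsilon;\,V\circ_iW)(\dots,\vec y,\dots)$ if $v_i=\varepsilon$.
- **(H6)** If $v_i\ne\varepsilon$, then $(v;V)$ preserves $0$ and $+$ in position $i$.
- **(H7)** If $v_i\ne\varepsilon$, then $(v;V)(\dots,(w;W)(\vec y),\dots)$ equals $(v\circ_iw;\,V\circ_iW)(\dots,\vec y,\dots)$ when $w$ has output $v_i$, and equals $0$ otherwise.
- **(H8)** $\emptyset^*x=x$.
- **(H9)** $F^*(x+\beta.F^*x)=F^*x$ for $\beta\in F$.

Soundness follows from §6.1 by comparing first steps. In (H9), the extra $\beta$-step on the left is matched by the loop on the right.

**Theorem 14.** *An equation between proper terms is valid if and only if it is derivable from $\mathsf H$.*

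The proof is in Appendix C. The theorem applies to every language built from $0$, prefix, $+$ and loop-free networks. Thus Hoare's parallel composition, hiding and renaming may be mixed freely with Milner's operators.

## 7 Related and Future Work

The closest completeness results are [3, 4, 20], and Lemma 9 follows the pattern of their normal forms. They obtain finite bases over a fixed finite alphabet, for fragments of CCS. Our axioms are schemata, and our derivations pass through sorts larger than those of the original equation. We do not claim a finite base. For the static operators alone, Parrow [21] compared and axiomatised structural and behavioural equivalences of networks.

Symbolic bisimulation is due to de Simone [10], who observed that it is incomplete in general. It was refined by Rensink [22] and in [2], where completeness is proved for restricted classes of specifications. Tagging variables with fresh actions is a standard device [13], and [3, 20] instead tag them with processes of distinctive shape. Appendix A develops the second idea, so that whole multisets of states remain visible under any restriction or hiding.

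Our condition on $\tau$ in networks also appears in [17]. Viewing a context as a transducer, as in Appendix C, goes back to Larsen and Xinxin [18]. Bonchi, van Bussel, Lee and Rot [7] use that view to characterise open-term equivalence for streams. Iteration and laws such as (H9) come from Fokkink [11] and van Glabbeek [12].

To pass from terms to string diagrams, [8] checks that the operational rules respect a chosen set of equations. Theorem 5 says that our rules respect the set of *all* valid equations between tame terms: each derived rule of one side is a derived rule of the other, up to a valid equation. The lock-step semantics of [8] is not covered, since there a component cannot move alone. Recursion is not covered either, and Example 6 shows that it needs a different argument. Both are natural next problems, as is mobility.

## A Proof of Theorem 5

The implications $3\Rightarrow2\Rightarrow1$ are immediate. Assume condition 1.

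We first extend it to finitely branching processes. Let $\sim_k$ be $k$-step bisimilarity. By Lemma 2 and induction on $k$, assignments that are pointwise $\sim_k$-related give $\sim_k$-related instances. A finitely branching state is $\sim_k$-related to its unfolding cut at depth $k$, which is a finite tree. So $t\rho\sim_ku\rho$ for all $k$ and every finitely branching $\rho$. These instances are finitely branching, so they are bisimilar [14].

**The generic process.** Put $n=\max(|t|,|u|,1)$. For each variable of $t$ or $u$, of sort $A$, take a separate infinite tree. Every node of this tree has $3n$ children along $\alpha$-edges, for each $\alpha\in A_\tau$. Add states $d,c_0,c_1,c_2,\dots$.

Call $d$ and the non-root nodes *marked*. Number the marked states injectively by $i(p)\in\mathbb N$, and put

$$N(p)=(3n+1)(n+1)^{i(p)}.$$

Add the following $\tau$-transitions:

- $p\to d$ for every node $p$;
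- $d\to c_0$, and $c_{k+1}\to c_k$ for every $k$;
- $p\to c_{N(p)}$ for every marked $p$.

The resulting system is finitely branching.

A *configuration* is an instance of a tame term of size at most $n$ by states of this system, in which only roots occur at non-static positions. By Lemma 3(a), configurations are closed under transitions, and a non-root occurrence either stays or moves but is never discarded. By patience, a static occurrence can perform any of its $\tau$-transitions alone.

For a configuration $P$, let $\ell(P)$ be the sum of the indices $k$ over all occurrences of states $c_k$. Call $P$ *clean* if there are no such occurrences. Let $\|P\|$ be the least length of a $\tau$-path from $P$ to a state without $\tau$-transitions. This number is invariant under bisimilarity.

**Lemma 15.** $\ell(P)\le\|P\|\le\ell(P)+2n$.

*Proof.* A configuration with $\ell>0$ has a $\tau$-transition. By Lemma 3(b), each transition lowers $\ell$ by at most one. This gives the lower bound.

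For the upper bound, assign costs: $2$ to a node, $1$ to $d$, $k$ to $c_k$, and $1$ to a control operator. The total cost of $P$ is at most $\ell(P)+2n$. We show that a configuration with a $\tau$-transition has one that lowers the cost.

If some static occurrence differs from $c_0$, move it alone: a node to $d$, $d$ to $c_0$, or $c_{k+1}$ to $c_k$. Otherwise no static occurrence can move, so by Lemma 3(c) every $\tau$-transition removes a control operator. Only roots can move in such a transition. Their successors are nodes or $d$, so the cost falls. ∎

Let $\mu(P)$ be the multiset of marked states occurring in $P$.

**Lemma 16.** *If $P$ and $Q$ are clean and bisimilar, then $\mu(P)=\mu(Q)$.*

*Proof.* Let $p$ be marked and $1\le k\le n$. We claim that $p$ occurs at least $k$ times in $P$ if and only if $P$ has a $\tau$-path of length $k$ to some $P'$ with

$$kN(p)\le\|P'\|\le kN(p)+2n.$$

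The latter property is invariant under bisimilarity, so the claim suffices.

If there are $k$ occurrences, move each to $c_{N(p)}$ and apply Lemma 15.

Conversely, take such a path. By Lemma 3(b), each step contains at most one move of the form $q\to c_{N(q)}$. Let $q_1,\dots,q_j$ be the states that make such moves, where $j\le k$, and let $M=\sum_rN(q_r)$. Then $M-n\le\ell(P')\le M$, so Lemma 15 gives $|M-kN(p)|\le3n$.

Both $M$ and $kN(p)$ are multiples of $3n+1$, so they are equal. By uniqueness of expansions in base $n+1$, we have $j=k$ and every $q_r=p$. Thus every step moves one occurrence of $p$ to $c_{N(p)}$ and moves nothing else. No occurrence of $p$ is created along the path, so $P$ contained at least $k$. ∎

**The symbolic bisimulation.** Relate tame terms $r,s$ of size at most $n$ if there is an injective assignment $\rho$ of nodes to their variables such that $r\rho$ and $s\rho$ are bisimilar configurations. Assigning roots relates $t$ and $u$. We show that this relation is a symbolic bisimulation.

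Let $r\xrightarrow{H,\beta}r'$. The two terms have at most $2n$ variables, and $H$ has at most $n$ members. So we can extend $\rho$ injectively, sending the target of each hypothesis $x\xrightarrow{\alpha}x'$ to an $\alpha$-child of $\rho(x)$. Let $X$ be the set of these children.

The transition $r\rho\xrightarrow{\beta}r'\rho$ is matched by some $s\rho\xrightarrow{\beta}Q$ with $Q\sim r'\rho$. By Lemma 2, the latter instantiates a symbolic transition $s\xrightarrow{H',\beta}s'$. Let $Y$ be the multiset of states assigned to the targets of $H'$.

Each member of $Y$ is a child, or $d$, or some $c_{N(p)}$. The last is impossible, since Lemma 15 would give $\|Q\|>2n\ge\|r'\rho\|$. So $Q$ is clean, and Lemma 16 gives

$$\mu(Q)=\mu(r'\rho),\qquad \mu(s\rho)=\mu(r\rho).$$

In particular $d\notin Y$.

Now work in the free abelian group on the non-root nodes, reading a root as zero. Put $\partial p=p-\mathrm{parent}(p)$. Non-root occurrences are never discarded, so

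$$\sum_{p\in X}\partial p=\mu(r'\rho)-\mu(r\rho)=\mu(Q)-\mu(s\rho)=\sum_{p\in Y}\partial p .$$

The elements $\partial p$ are linearly independent, because a deepest node of a nontrivial combination cannot cancel. Hence $X=Y$.

A child determines both its parent and the label of its incoming edge, and $\rho$ is injective. So after renaming the targets of $H'$, we have $H'=H$ and $Q=s'\rho$. Thus $r'$ and $s'$ are related, and $t\simeq u$. ∎

## B Proof of Theorem 7

**Upper bound.** By Theorem 5, it suffices to decide $\simeq$. Consider the game in which one player chooses a symbolic transition of either term, and the other must match it. A transition is specified by polynomially many choices of summands and vectors, and it does not lengthen the term.

Call the variables of the input *old*, and the targets of hypotheses *new*. By Lemma 3(a), each new variable that is still present occurs once in each term, statically. The *weight* of a pair of terms is its number of control operators plus its number of occurrences of old variables.

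A round never increases the weight. If it preserves the weight, then by Lemma 3(c) it only renames new variables, in the same way on both sides.

Define a pair to be *good*, by recursion on its weight, if every transition has a match that either preserves the weight or leads to a good pair. Symbolically bisimilar pairs are good, by induction. Conversely, goodness is invariant under renaming new variables, so the good pairs yield a symbolic bisimulation. The recursion has linear depth, so it runs in alternating polynomial time, which is PSPACE [9].

**Lower bound.** We use Defender's forcing [16]. Take a formula $Q_1p_1\dots Q_mp_m.\bigwedge_jC_j$, where no clause repeats a variable. Store $p_i$ in the cell $s_i^0.r_i^0.0+s_i^1.r_i^1.0$, and abbreviate

$$\langle X,Y\rangle_i=a.\overline{s_i^0}.X+b.\overline{s_i^1}.Y .$$

If $Q_i=\forall$, put $L_i=\langle L_{i+1},L_{i+1}\rangle_i$ and $R_i=\langle R_{i+1},R_{i+1}\rangle_i$. If $Q_i=\exists$, put

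$$R_i=a.\langle R_{i+1},L_{i+1}\rangle_i+a.\langle L_{i+1},R_{i+1}\rangle_i,$$

and let $L_i$ be the same sum with the extra summand $a.\langle L_{i+1},L_{i+1}\rangle_i$.

Finally, put $L_{m+1}=\sum_je_j.w_j.f.0$ and $R_{m+1}=\sum_je_j.w_j.0$. Here $w_j$ is the sequence of actions $\overline{r_i^v}$ that reads the values falsifying the literals of $C_j$.

Run these processes in parallel with the cells, and restrict the names $s_i^v$ and $r_i^v$. Once all cells are set, $L_{m+1}\sim R_{m+1}$ holds exactly when no clause is false. At a universal level, $L_i\sim R_i$ holds exactly when $L_{i+1}\sim R_{i+1}$ holds for both values of $p_i$. At an existential level, it holds exactly when the extra summand can be matched, that is, for some value of $p_i$. So $L_1\sim R_1$ if and only if the formula is true.

To get terms of polynomial size, give each $X\in\{L_i,R_i\}$ a restricted name $k_X$. Replace every reference to $X$ by $\overline{k_X}.0$, and add one parallel component consisting of the prefix $k_X$ followed by the body of $X$. No run calls a component twice. The only effect is one forced $\tau$-step at each call, so the argument above is unchanged. ∎

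## C Proof of Theorem 14

Provability now refers to $\mathsf H$. Write $|\vec r\,|$ for the sum of the sizes in a list. A term $(v;V)(\vec x,\vec r\,)$ is *basic* if $\vec x$ is a list of variables, $\vec r$ is proper, and $v$ fires exactly the positions of $\vec x$.

**Lemma 17.** *(a) A proper term $t$ is provably a sum of basic terms with loop-free networks and $|\vec r\,|<|t|$.*

*(b) Let $\vec t$ be proper, and let $v$ fire $k$ positions. Then $(v;V)(\vec t\,)$ is provably a sum of basic terms whose networks have the same loops as $V$, with $|\vec r\,|\le|\vec t\,|-k$.*

*Proof.* Part (b) follows from part (a) for the arguments. Expand each fired argument, distribute by (H6), absorb its summands by (H7), and reorder by (H4). Each fired argument loses at least one unit of size, and the loops are preserved by §6.1.

Part (a) follows by structural induction. For a variable, (H1), (H2), (H8) and (H3) give $x=\sum_{v\in I}(v;I)(x)$. The cases of $0$ and sums are clear. For $(E;V)(\vec t\,)$, use (H3) and (b). For $V(\vec t\,)$, use (H2), (H8), (H3) and (b), noting that every vector of $V$ fires some position. ∎

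**Bending wires in a network.** Let $V$ have type $(\vec A,\vec D)\to B$. Let $C$ be the sort for which $C_\tau$ is the set of vectors of type $\vec A\to B$ with no entry $\tau$. Here we identify the idle vector with output $\tau$ with $\tau$ itself. Define networks $\Lambda V\colon\vec D\to C$ and $\mathrm{ev}\colon(\vec A,C)\to B$ as follows.

- $\Lambda V$ contains $(\vec d\,/\,c)$ whenever $c=(\vec a/\beta)\in C_\tau$ and $(\vec a\,\vec d/\beta)\in V$.
- $\mathrm{ev}$ contains the patience vectors, and $(\vec a\,c/\beta)$ for every $c=(\vec a/\beta)\in C_\tau$.

Composing $\Lambda V$ into the last position of $\mathrm{ev}$ gives $V$. So (H5) proves, for every basic term,

$$(v;V)(\vec x,\vec r\,)=(\hat v;\mathrm{ev})(\vec x,\ \Lambda V(\vec r\,)).\tag{2}$$

The vector $\hat v$ has the same output and fired entries as $v$, and has $\varepsilon$ in the last position. If $\tau$ is not a loop of $V$, then it is not a loop of $\Lambda V$, so $\Lambda V(\vec r\,)$ is tame.

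**Lemma 18.** *Let $\vec y$ be distinct variables that occur in neither $\vec r$ nor $\vec s$. If $V(\vec y,\vec r\,)\simeq W(\vec y,\vec s\,)$, then $\Lambda V(\vec r\,)\simeq\Lambda W(\vec s\,)$.*

*Proof.* Consider a transition of $\Lambda V(\vec r\,)$ with hypotheses $H$ and label $(\vec a/\beta)$. It corresponds to a transition of $V(\vec y,\vec r\,)$ with label $\beta$. The hypotheses of the latter are $H$, together with $y_i\xrightarrow{a_i}y_i'$ for each $a_i\ne\varepsilon$.

Each $y_i$ occurs only in position $i$. So the matching transition of $W(\vec y,\vec s\,)$ uses a vector that begins with $\vec a$, and uses $H$ on $\vec s$. It corresponds to a transition of $\Lambda W(\vec s\,)$ with hypotheses $H$ and label $(\vec a/\beta)$. The results again satisfy the assumption, so these pairs form a symbolic bisimulation. ∎

*Proof of Theorem 14.* By (H1), it suffices to derive $P=Q$ whenever $P=V(\vec t\,)$ and $Q=W(\vec u\,)$ are tame and $P\approx Q$. We use induction on $|P|+|Q|$, for all sorts at once.

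Assign $0$ to every variable. By Lemma 3(c), the proper arguments can then move only finitely often. So $P$ can perform $\beta$ forever exactly when $\beta$ is a loop of $V$, and likewise for $Q$. Hence $V$ and $W$ have the same set $F$ of loops.

By (H2), (H3) and Lemma 17(b), we can derive $P=F^*S$ and $Q=F^*T$. Here $S$ and $T$ are sums of basic terms, with $|\vec r\,|<|P|$ and $|\vec r\,|<|Q|$ respectively. Both iterations are tame, so Theorem 5 gives $F^*S\simeq F^*T$.

Let $s=(v;V')(\vec x,\vec r\,)$ be a summand of $S$, and let $\beta$ be the output of $v$. It has one symbolic transition up to the names of the targets, with result $V'(\vec y,\vec r\,)$. There are two ways to match it.

*Case 1: by a summand $s'$ of $T$.* After reordering by (H4), we have $s'=(w;W')(\vec x,\vec s\,)$ with $\hat w=\hat v$ and $V'(\vec y,\vec r\,)\simeq W'(\vec y,\vec s\,)$. By Lemma 18 and the induction hypothesis, $\Lambda V'(\vec r\,)=\Lambda W'(\vec s\,)$ is derivable. By (2), so is $s=s'$.

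*Case 2: by a loop of $F^*T$.* Then $\vec x$ is empty, $\beta\in F$, and $P'=V'(\vec r\,)$ satisfies $P'\approx Q$. Since $|P'|<|P|$, we can derive $P'=Q$. With (H5), this gives $s=\beta.P'=\beta.Q$.

The same analysis applies to the summands of $T$. Let $S_1$ and $T_1$ collect the summands that are provably equal to a summand on the other side. Then $S_1=T_1$ is derivable, and every remaining summand falls under Case 2.

Suppose that both sides have a remaining summand. These give smaller terms $P'$ and $Q'$ for which $P'=Q$ and $Q'=P$ are derivable. Since $P'\approx Q\approx P\approx Q'$, the induction hypothesis derives $P'=Q'$, and hence $P=Q$.

Otherwise we may assume by symmetry that $T=T_1$. Then

$$P=F^*\Big(T+\sum_j\beta_j.F^*T\Big),\qquad\beta_j\in F .$$

We remove the extra summands one at a time. If $F^*U=F^*T$ is derivable, then (H9) gives

$$F^*(U+\beta_j.F^*T)=F^*(U+\beta_j.F^*U)=F^*U=F^*T.$$

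Starting from $U=T$, we derive $P=F^*T=Q$. ∎
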